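\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Db}{D_{\mathbf b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xa}{\xi_{app}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\meas}{meas}
\numberwithin{equation}{section}

\begin{document}

\title[Large MHD traveling waves by contraction]{Large amplitude traveling waves for non-resistive MHD by the contraction principle}
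\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciampa, Montalto and Terracina on large traveling waves of the two-dimensional non-resistive MHD system, driven by a force of size $\lambda^{1+\eta}$ that moves with velocity of size $\lambda\gg1$. The original proof combines a Nash--Moser scheme with pseudo-differential normal forms. Here the velocity and the magnetic field are written as derivatives of one area preserving map. The linear part of the equation for this map is a Fourier multiplier, which has no small divisors when the wave travels transversally to the mean magnetic field. The solution then follows from the contraction principle, for every $0<\eta<\frac14$. We also determine when the pressure of the wave is nonzero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous, incompressible and perfectly conducting fluid on the torus $\T^2=(\R/2\pi\Z)^2$ is governed by the non-resistive MHD equations
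\begin{equation}\label{mhd}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u+(b\cdot\nabla)b+\mathbf f,\\
\partial_t b+(u\cdot\nabla)b=(b\cdot\nabla)u,\\
\dive u=\dive b=0 .
\end{cases}
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field, $p$ the pressure and $\mathbf f$ a given force. The second equation has no diffusion, and it says that the magnetic field is carried by the flow. For this reason the Cauchy problem near a constant magnetic field is often studied in Lagrangian coordinates, where \eqref{mhd} becomes a damped wave equation for the flow map. We refer to Lin, Xu and Zhang \cite{LXZ} and Tan and Wang \cite{TW}, and to Jiang and Jiang \cite{JJ} for the case of $\T^2$.

Ciampa, Montalto and Terracina \cite{CMT} considered the large and rapidly moving force
\[
\mathbf f(t,x)=\lambda^{1+\eta}f(x+\lambda\omega t),\qquad \lambda\gg1,\qquad \omega\in\cO ,
\]
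where $\cO\subset\R^2$ is a bounded domain, $f\in C^\infty(\T^2,\R^2)$ has zero average and $\eta>0$ is small. For most $\omega$ they found traveling waves whose velocity is unbounded as $\lambda\to\infty$. They treat the question as a small divisors problem. The linearized operator is decoupled by pseudo-differential conjugations, its transport part is reduced to constant coefficients, and the resulting inverse is used in a Nash--Moser iteration. Large traveling waves have since been studied for rotating fluids as well \cite{BFMT,FFM}. We are not aware of another proof of the theorem of \cite{CMT}.

The purpose of this note is to prove that theorem using only Fourier series, the product rule in Sobolev spaces and Banach's fixed point theorem. No result of \cite{CMT} is used.

\subsection{Main result}
Fix $\bb\in\R^2\setminus\{0\}$. The functions $(u,b,p)=(U,\bb+B,P)(x+\lambda\omega t)$ solve \eqref{mhd} if and only if
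\begin{equation}\label{steady}
\begin{cases}
(\lambda\omega+U)\cdot\nabla U+\nabla P=\Delta U+(\bb+B)\cdot\nabla B+\lambda^{1+\eta}f,\\
(\lambda\omega+U)\cdot\nabla B=(\bb+B)\cdot\nabla U,\\
\dive U=\dive B=0 .
\end{cases}
\end{equation}
We write $\|u\|_s^2:=\sum_{k\in\Z^2}(1+|k|^2)^s|\widehat u(k)|^2$ for the norm of $H^s$, and $H^s_0$ for the subspace of functions (scalar or vector valued) with zero average. The hypothesis on the data is the one of \cite{CMT}.

\begin{itemize}
\item \textbf{Assumption.} With $F:=\curl f=\partial_1f_2-\partial_2f_1$,
\begin{equation}\label{assumption}
\bb\cdot\bar k\neq0\quad\text{and}\quad \widehat F(\bar k)\neq0\qquad\text{for some }\bar k\in\Z^2\setminus\{0\}.
\end{equation}
\end{itemize}
We call $f$ a \emph{shear force} if $\dive f=0$ and $e\cdot\nabla f=0$ for some $e\in\R^2\setminus\{0\}$.

\begin{thm}\label{thm:main}
Assume \eqref{assumption}, and let $0<\eta<\frac14$ and $S\ge12$. There are constants $\lambda_0,C_1,C_2>0$ and Borel sets $\cO_\lambda\subset\cO$, with $\meas(\cO\setminus\cO_\lambda)\to0$ as $\lambda\to\infty$, such that for all $\lambda>\lambda_0$ and $\omega\in\cO_\lambda$ the system \eqref{steady} has a solution $U,B,P\in H^S_0$ satisfying
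\begin{equation}\label{bounds}
C_1\lambda^\eta\le\|U\|_S\le C_2\lambda^{3\eta},\qquad 0<\|B\|_S\le C_2\lambda^{-3\eta},\qquad \|P\|_S\le C_2\lambda^{1+\eta}.
\end{equation}
If $\dive f\ne0$, then $\|P\|_S\ge C_1\lambda^{1+\eta}$. Moreover $P\neq0$ whenever $f$ is not a shear force. The constant $C_1$ can be taken arbitrarily large by taking $S$ large.
\end{thm}

This is \cite[Theorem 1.1]{CMT}, with explicit ranges for $\eta$ and $S$ and with one correction. The statement there lists $P\neq0$ among the conclusions for every $f$, while the proof there establishes it when $\dive f\neq0$. Proposition \ref{prop:pressure} below shows that this conclusion holds for all other forces except shear forces, and that it is false for shear forces.

We deduce Theorem \ref{thm:main} from a result on a fixed set of velocities. Put $u\times v:=u_1v_2-u_2v_1$ and, for $\gamma\in(0,1)$, consider the compact set
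\begin{equation}\label{Kgamma}
\cK_\gamma:=\Big\{\omega\in\R^2:\ |\omega|\le\gamma^{-1},\quad |\omega\times\bb|\ge\gamma,\quad |\omega\cdot k|\ge\gamma|k|^{-2}\ \ \forall k\in\Z^2\setminus\{0\}\Big\}.
\end{equation}

\begin{thm}\label{thm:gamma}
Let $0<\eta<\frac14$, $S\ge12$ and $\gamma\in(0,1)$. There are $\lambda_*,C>0$, depending only on $f,\bb,\eta,S,\gamma$, such that for all $\lambda\ge\lambda_*$ and $\omega\in\cK_\gamma$ the system \eqref{steady} has a solution $U,B,P\in H^S_0$ with
\begin{equation}\label{sharp}
\|U\|_{S+1}\le C\lambda^\eta,\qquad \|B\|_S\le C\lambda^{\eta-1}.
\end{equation}
\end{thm}

\begin{prop}\label{prop:pressure}
Let $\eta,S,\gamma$ be as in Theorem \ref{thm:gamma}, let $C_0>0$, and suppose that $\dive f=0$. For $\lambda$ large enough and all $\omega\in\cK_\gamma$ the following holds.
\begin{itemize}
\item[$(i)$] If $f$ is not a shear force, the solution of Theorem \ref{thm:gamma} has $P\neq0$.
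\item[$(ii)$] If $f$ is a shear force, every solution $U,B,P\in H^S_0$ of \eqref{steady} with $\|U\|_S\le C_0\lambda^{3\eta}$ and $\|B\|_S\le C_0\lambda^{-3\eta}$ has $P=0$.
\end{itemize}
\end{prop}

For example, $f=(0,\cos x_1)$ is a shear force that satisfies \eqref{assumption} with $\bb=(1,0)$. Since $\cO\cap\cK_\gamma$ has positive measure for small $\gamma$, no choice of the sets $\cO_\lambda$ can remove the exception from Theorem \ref{thm:main}.

\subsection{Main ideas and strategy of the proof}
Throughout the paper we write
\[
D:=\lambda\omega\cdot\nabla,\qquad \Db:=\bb\cdot\nabla .
\]

\noindent\textbf{Reduction to one unknown.}
The second equation in \eqref{steady} says that the vector fields $\lambda\omega+U$ and $\bb+B$ commute. We therefore look for an area preserving map $X=\id+\xi$ that straightens both of them:
\begin{equation}\label{ansatz}
U\circ X=D\xi,\qquad B\circ X=\Db\xi .
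\end{equation}
Then only the momentum equation remains to be solved. This is the traveling wave version of the Lagrangian formulation of \cite{LXZ,TW,JJ}.

\smallskip
\noindent\textbf{Absence of small divisors.}
The linear part of the equation for $\xi$ is $L=D^2-\Db^2-\Delta D$, with symbol
\[
(\bb\cdot k)^2-\lambda^2(\omega\cdot k)^2+i\lambda(\omega\cdot k)|k|^2 .
\]
If $\omega\times\bb\ne0$, then $\bb\cdot k$ is comparable to $|k|$ wherever $\omega\cdot k$ is small. Consequently $L^{-1}$ and $DL^{-1}$ both gain two derivatives, uniformly in $\lambda$, which is exactly what the nonlinear terms lose. This is the main difference from \cite{CMT}, where the coupling through $\bb\cdot\nabla$ is placed in the perturbation. The Diophantine condition in \eqref{Kgamma} serves only to gain powers of $\lambda$ where there are derivatives to spare.

\smallskip
\noindent\textbf{The large amplitude.}
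We expect $\xi\sim\lambda^{\eta-1}$ and $D\xi\sim\lambda^\eta$, so a term of top order that is bilinear in $\xi$ and $D\xi$ seems to have a large Lipschitz constant. The Leibniz rule moves $D$ off the large factor, and in the norm $\lambda^{1/2}\|\xi\|_s+\|D\xi\|_s$ the Lipschitz constant becomes small.

\subsection*{Remarks}
Several ingredients have precedents. Replacing a KAM iteration by a contraction around an approximate solution is the method of Calleja, Celletti, Corsi and de la Llave \cite{CCCL} for dissipative wave equations; see also \cite{WL}. The use of the Leibniz rule is an elementary instance of integration by parts in time, as in the normal form method \cite{Sh}. From \cite{CMT} we borrow the ideas of starting from the linear response to the force and of splitting the frequencies at a power of $\lambda$, as well as the argument showing that $B\ne0$.

The vorticity form of the result, \cite[Theorem 1.2]{CMT}, follows by applying Theorem \ref{thm:main} with $S+1$ in place of $S$ and setting $\Omega=\lambda^{-3\eta}\curl U$, $J=\lambda^{-3\eta}\curl B$. Neither statement includes a rate for $\meas(\cO\setminus\cO_\lambda)$, and we do not track one.

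\subsection*{Outline of the paper}
Section \ref{sec:tools} fixes the functional setting. In Section \ref{sec:reduction} we derive the equation for $\xi$, and in Section \ref{sec:linear} we invert its linear part. Section \ref{sec:fixed} contains the contraction argument. Theorems \ref{thm:main} and \ref{thm:gamma} are proved in Section \ref{sec:proof}. Section \ref{sec:pressure} proves Proposition \ref{prop:pressure}; it is not needed for any of the estimates in Theorem \ref{thm:main}.

\section{Function spaces and changes of variables}\label{sec:tools}

\noindent\textbf{Notations.} From now on $0<\eta<\frac14$, $\gamma\in(0,1)$, $\omega\in\cK_\gamma$, $\lambda\ge1$, and $s\ge6$ is an integer. The constants implied by $\lesssim$, and the threshold implied by ``$\lambda$ large'', may depend on $f,\bb,\eta,\gamma$ and the Sobolev indices. They never depend on $\lambda$ or $\omega$. We set $\nabla^\perp:=(\partial_2,-\partial_1)$, so that $\curl\nabla^\perp=-\Delta$. Inverses of Fourier multipliers are defined to be zero on constants.

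The Diophantine condition in \eqref{Kgamma} gives
\begin{equation}\label{dioph}
\|u\|_r\lesssim\lambda^{-1}\|Du\|_{r+2}\qquad\text{if $u$ has zero average.}
\end{equation}
The bracket $\{g,h\}:=\partial_1g\,\partial_2h-\partial_2g\,\partial_1h=\partial_1(g\partial_2h)-\partial_2(g\partial_1h)$ has zero average. Since $H^{s-1}$ is an algebra that acts by multiplication on $H^r$ for $0\le r\le s-1$, we have
\begin{equation}\label{bracket}
\|\{g,h\}\|_{r-1}\lesssim\|g\|_r\|h\|_s,\qquad 1\le r\le s .
\end{equation}
To $\xi\in H^s(\T^2,\R^2)$ we associate the map $X:=\id+\xi$ of $\T^2$, whose Jacobian is
\begin{equation}\label{jacobian}
\det\nabla X=1+\dive\xi+\{\xi_1,\xi_2\},
\end{equation}
and the operators
\[
\partial_1^\xi h:=\partial_1h+\{h,\xi_2\},\qquad \partial_2^\xi h:=\partial_2h-\{h,\xi_1\}.
\]
We denote by $\curl^\xi$ and $\Delta^\xi$ the operators obtained from $\curl$ and $\Delta$ by replacing $\partial_j$ with $\partial_j^\xi$.

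\begin{lem}\label{lem:comp}
$(i)$ If $\|\xi\|_s,\|\xi'\|_s\le1$, then $\|F(\id+\xi)-F(\id+\xi')\|_s\lesssim\|\xi-\xi'\|_s$.

\noindent$(ii)$ If $\|\xi\|_s$ is small enough and $\det\nabla X=1$, then $X$ is an area preserving $C^4$ diffeomorphism of $\T^2$, and
\begin{equation}\label{chain}
(\partial_jg)\circ X=\partial_j^\xi(g\circ X),\qquad \|h\circ X^{-1}\|_r\lesssim\|h\|_r\quad(r=0,1,\dots,s).
\end{equation}
\end{lem}

\begin{proof}
$(i)$ Let $g$ be smooth and $\|\xi\|_s\le1$. A derivative of $g\circ X$ of order at most $s$ is a sum of products of a bounded function and of derivatives of $X$ of total order at most $s$. In each product at most one factor has order larger than $s-2$. That factor is in $L^2$ and the others are bounded, so $\|g\circ X\|_s\le C(g,s)$. Now apply this with $g=\nabla F$ in
\[
F(\id+\xi)-F(\id+\xi')=(\xi-\xi')\cdot\int_0^1(\nabla F)\big(\id+t\xi+(1-t)\xi'\big)\,dt .
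\]

$(ii)$ We have $H^s\subset C^4$, and $X$ is a diffeomorphism as soon as $\sup|\nabla\xi|<1$. The identity in \eqref{chain} is the chain rule, with $(\nabla X)^{-1}$ written as the adjugate of $\nabla X$. The estimate holds for $r=0$ because $X$ preserves area. It follows for $r\le s$ by induction, since $\partial_j(h\circ X^{-1})=(\partial_j^\xi h)\circ X^{-1}$ and $\|\partial_j^\xi h\|_{r-1}\lesssim\|h\|_r$ by \eqref{bracket}.
\end{proof}

\section{Reduction to an equation for the displacement}\label{sec:reduction}

We define
\begin{equation}\label{defF}
\cF(\xi):=\curl^\xi(D^2\xi-\Db^2\xi)-\Delta^\xi\curl^\xi D\xi-\lambda^{1+\eta}F\circ X .
\end{equation}

\begin{lem}\label{lem:reduction}
Let $\xi$ be as in Lemma \ref{lem:comp}-$(ii)$ and define $U,B$ by \eqref{ansatz}. Then $U$ and $B$ have zero average and zero divergence, and they solve the second equation of \eqref{steady}. The first equation of \eqref{steady} holds for some $P$ with zero average if and only if $\cF(\xi)$ is constant.
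\end{lem}

\begin{proof}
The averages vanish because $X$ preserves area and $D\xi$, $\Db\xi$ have zero average. By \eqref{chain} and \eqref{jacobian},
\[
(\dive U)\circ X=D\dive\xi+\{D\xi_1,\xi_2\}+\{\xi_1,D\xi_2\}=D\det\nabla X=0,
\]
and likewise $\dive B=0$. Since $(\lambda\omega+U)\circ X=DX$ and $(\bb+B)\circ X=\Db X$, the chain rule gives, for every $g\in C^1$,
\[
\big((\lambda\omega+U)\cdot\nabla g\big)\circ X=D(g\circ X),\qquad \big((\bb+B)\cdot\nabla g\big)\circ X=\Db(g\circ X).
\]
So the second equation of \eqref{steady} is the identity $D\Db\xi=\Db D\xi$. The same formulas and \eqref{chain} show that the field
\[
W:=(\lambda\omega+U)\cdot\nabla U-(\bb+B)\cdot\nabla B-\Delta U-\lambda^{1+\eta}f
\]
satisfies $(\curl W)\circ X=\cF(\xi)$. The field $W$ has zero average, because $\dive U=\dive B=0$. Hence it is the gradient of a periodic function if and only if $\curl W=0$. Finally, $\curl W$ has zero average, so it vanishes if and only if it is constant.
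\end{proof}

We now expand $\cF$ in powers of $\xi$. We have
\[
\curl^\xi v=\curl v+q(v,\xi),\qquad q(v,u):=\{v_1,u_1\}+\{v_2,u_2\}.
\]
Since $q(v,v)=0$, we have $q(D^2\xi,\xi)=Dq(D\xi,\xi)$, which is the identity behind the Cauchy invariants of ideal flow. Next, $\Delta^\xi\curl^\xi v$ is a sum of compositions of three operators $\partial_j^\xi$. Collecting the terms that contain $n$ brackets, we write
\[
\Delta^\xi\curl^\xi v=\Delta\curl v+\sum_{n=1}^3T_n(\xi,\dots,\xi;v),
\]
where the multilinear map $T_n(u^1,\dots,u^n;v)$ is obtained by putting $u^l$ in the $l$-th bracket. By \eqref{bracket},
\begin{equation}\label{Tn}
\|T_n(u^1,\dots,u^n;v)\|_{s-3}\lesssim\|u^1\|_s\cdots\|u^n\|_s\|v\|_s .
\end{equation}
Altogether, with $L:=D^2-\Db^2-\Delta D$, we obtain $\cF(\xi)=L\curl\xi-H(\xi)$, where
\begin{equation}\label{defH}
H(\xi):=\lambda^{1+\eta}F\circ X+q(\Db^2\xi,\xi)-Dq(D\xi,\xi)+\sum_{n=1}^3T_n(\xi,\dots,\xi;D\xi).
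\end{equation}

\section{Inversion of the linearized operator}\label{sec:linear}

For $k\in\Z^2\setminus\{0\}$ we put $a:=\lambda\omega\cdot k$ and $\beta:=\bb\cdot k$. The symbol of $L$ is
\[
m(k):=\beta^2-a^2+ia|k|^2 .
\]

\begin{lem}\label{lem:symbol}
One has $|m(k)|\gtrsim a^2+(1+|a|)|k|^2$.
\end{lem}

\begin{proof}
The imaginary part gives $|a||k|^2\le|m|$, and hence $|a||\beta|\le|\bb||m|$. The real part gives $(|a|-|\beta|)^2\le|a^2-\beta^2|\le|m|$. Therefore $a^2+\beta^2\le(1+2|\bb|)|m|$. Finally,
\[
\gamma|k|\le|\omega\times\bb|\,|k|=|(\omega\cdot k)\bb-(\bb\cdot k)\omega|\lesssim|a|+|\beta|,
\]
so that $|k|^2\lesssim a^2+\beta^2\lesssim|m|$.
\end{proof}

We can thus define the Fourier multiplier
\[
G:=\nabla^\perp(-\Delta)^{-1}L^{-1},\qquad\text{so that}\qquad \dive Gh=0,\quad \curl Gh=L^{-1}h .
\]
It maps real functions to real vector fields, because $m(-k)=\overline{m(k)}$.

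\begin{lem}\label{lem:G}
For every $r\ge3$,
\begin{gather}
\|Gh\|_r+\|DGh\|_r\lesssim\|h\|_{r-3},\qquad \|D^2Gh\|_r\lesssim\|h\|_{r-1},\label{Ggain}\\
\lambda^{1/2}\|Gh\|_r+\|DGh\|_r\lesssim\lambda^{-3/4}\|h\|_r .\label{Gsmall}
\end{gather}
\end{lem}

\begin{proof}
The symbols of $G$ and $D$ have modulus $(|k||m|)^{-1}$ and $|a|$, so \eqref{Ggain} is Lemma \ref{lem:symbol}. For \eqref{Gsmall} we need $|k||m|\gtrsim\lambda^{3/4}|a|$ and $|k||m|\gtrsim\lambda^{5/4}$. Recall that $|a|\ge\gamma\lambda|k|^{-2}$.

If $|k|\ge\lambda^{1/4}$, then $|k||m|\ge|a||k|^3$. This is at least $\lambda^{3/4}|a|$, and also at least $\gamma\lambda|k|\ge\gamma\lambda^{5/4}$.

If $|k|\le\lambda^{1/4}$, then $|k||a|\ge\gamma\lambda^{3/4}$ and $|a|\ge\gamma\lambda^{1/2}$. Hence $|k||m|\gtrsim|k|a^2\gtrsim\lambda^{3/4}|a|\gtrsim\lambda^{5/4}$.
\end{proof}

\section{The fixed point scheme}\label{sec:fixed}

We work in the Banach space
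\[
\cZ:=\{u\in H^s_0(\T^2,\R^2):Du\in H^s\},\qquad \|u\|_*:=\lambda^{1/2}\|u\|_s+\|Du\|_s .
\]
Smallness will be measured by the weaker norm
\[
[u]:=\lambda^{1/2}\|u\|_s+\lambda^{-1/2}\|Du\|_s\le\|u\|_* .
\]
We consider the map
\[
\Phi(\xi):=GH(\xi)-\nabla\Delta^{-1}\{\xi_1,\xi_2\},
\]
which satisfies $\dive\Phi(\xi)=-\{\xi_1,\xi_2\}$ and $\curl\Phi(\xi)=L^{-1}H(\xi)$. A vector field with zero average is determined by its divergence and its curl. Hence, by \eqref{jacobian} and \eqref{defH}, for $\xi\in\cZ$ we have
\begin{equation}\label{equiv}
\xi=\Phi(\xi)\quad\Longleftrightarrow\quad \det\nabla X=1\ \text{ and }\ \cF(\xi)\text{ is constant.}
\end{equation}

\subsection{The Lipschitz estimate}

\begin{lem}\label{lem:lip}
There is $K\ge1$, independent of $\lambda$ and $\omega$, such that if $\xi,\xi'\in\cZ$ and $[\xi],[\xi']\le\e\le1$, then
\begin{equation}\label{lip}
\|\Phi(\xi)-\Phi(\xi')\|_*\le K\e\|\xi-\xi'\|_*+K\lambda^{\frac14+\eta}\|\xi-\xi'\|_s .
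\end{equation}
\end{lem}

\begin{proof}
We write
\[
\Phi(\xi)=\lambda^{1+\eta}G(F\circ X)+\cB(\xi,\xi)+\sum_{n=1}^3\cM_n(\xi,\dots,\xi;D\xi),
\]
where
\begin{gather*}
\cB(u,v):=Gq(\Db^2u,v)-\nabla\Delta^{-1}\{u_1,v_2\},\\
\cM_1(u;v):=GT_1(u;v)-DGq(v,u),\qquad \cM_2:=GT_2,\qquad \cM_3:=GT_3 .
\end{gather*}
By \eqref{Gsmall} and Lemma \ref{lem:comp}-$(i)$, the term containing $F$ contributes the last term of \eqref{lip}. By \eqref{bracket}, \eqref{Tn} and \eqref{Ggain},
\begin{gather}
\|\cB(u,v)\|_s\lesssim\|u\|_s\|v\|_s,\label{estB}\\
\|\cM_n(u^1,\dots,u^n;v)\|_s+\|D\cM_n(u^1,\dots,u^n;v)\|_s\lesssim\|u^1\|_s\cdots\|u^n\|_s\|v\|_s .\label{estM}
\end{gather}
These multilinear maps are built from products and Fourier multipliers, so $D$ acts on them by the Leibniz rule. This is clear for trigonometric polynomials and extends to arguments in $\cZ$ by density.

Let $w:=\xi-\xi'$, and let each occurrence of $\zeta$ stand for either $\xi$ or $\xi'$. Then
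\[
\|\zeta\|_s\le\e\lambda^{-1/2},\qquad \|D\zeta\|_s\le\e\lambda^{1/2},\qquad \lambda^{1/2}\|w\|_s\le\|w\|_* .
\]
By multilinearity, the rest of $\Phi(\xi)-\Phi(\xi')$ is a sum of terms of four kinds.

\smallskip
\noindent\textsc{The terms $\cB(w,\zeta)$ and $\cB(\zeta,w)$.} By \eqref{estB} and the Leibniz rule, their norm $\|\cdot\|_*$ is
\[
\lesssim\|w\|_*\|\zeta\|_s+\|w\|_s\|D\zeta\|_s\lesssim\e\|w\|_* .
\]

\noindent\textsc{The terms $\cM_n(\zeta,\dots,\zeta;Dw)$.} By \eqref{estM}, their norm $\|\cdot\|_*$ is
\[
\lesssim\lambda^{1/2}\|\zeta\|_s\|Dw\|_s\le\e\|w\|_* .
\]

\noindent\textsc{The terms $\cM_n(\zeta,\dots,w,\dots,\zeta;D\zeta)$ with $n\ge2$.} By \eqref{estM}, their norm $\|\cdot\|_*$ is
\[
\lesssim\lambda^{1/2}\|w\|_s\|\zeta\|_s\|D\zeta\|_s\le\e\|w\|_* .
\]

\noindent\textsc{The term $\cM_1(w;D\zeta)$.} By \eqref{estM}, $\|D\cM_1(w;D\zeta)\|_s\lesssim\|w\|_s\|D\zeta\|_s\le\e\|w\|_*$. For the other half of the norm we move $D$ off $\zeta$:
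\[
\cM_1(w;D\zeta)=D\cM_1(w;\zeta)-\cM_1(Dw;\zeta).
\]
Applying \eqref{estM} to both terms on the right, we get
\[
\lambda^{1/2}\|\cM_1(w;D\zeta)\|_s\lesssim\lambda^{1/2}\big(\|w\|_s+\|Dw\|_s\big)\|\zeta\|_s\le\e\|w\|_* . \qedhere
\]
\end{proof}

We fix $\e_*:=1/(4K)$. Since $\lambda^{\frac14+\eta}\|w\|_s\le\lambda^{\eta-\frac14}\|w\|_*$ and $\eta<\frac14$, for $\lambda$ large \eqref{lip} gives
\begin{equation}\label{contraction}
\|\Phi(\xi)-\Phi(\xi')\|_*\le\tfrac12\|\xi-\xi'\|_*\qquad\text{whenever}\quad[\xi],[\xi']\le\e_* .
\end{equation}

\subsection{The approximate solution and the fixed point}

\begin{prop}\label{prop:fixed}
For $\lambda$ large, $\Phi$ has a fixed point $\xi\in\cZ$ with $[\xi]\le\e_*$ and $\|D\xi\|_s\lesssim\lambda^\eta$.
\end{prop}

\begin{proof}
Let $\xa:=\Phi(0)=\lambda^{1+\eta}GF$. By \eqref{Ggain}, $\|D^2\xa\|_{s+4}\lesssim\lambda^{1+\eta}$. Using \eqref{dioph} twice, we get $\|D\xa\|_{s+2}\lesssim\lambda^\eta$ and $\|\xa\|_s\lesssim\lambda^{\eta-1}$. Thus
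\[
\|\xa\|_*\lesssim\lambda^\eta,\qquad[\xa]\lesssim\lambda^{\eta-\frac12}.
\]
Lemma \ref{lem:lip}, applied to $\xa$ and $0$ with $\e=[\xa]$, yields
\[
\|\Phi(\xa)-\xa\|_*\lesssim\lambda^{2\eta-\frac12}+\lambda^{2\eta-\frac34}.
\]
For $\lambda$ large we therefore have $[\xa]\le\e_*/2$ and $\|\Phi(\xa)-\xa\|_*\le\e_*/4$. Every $\xi$ in the closed ball $\|\xi-\xa\|_*\le\e_*/2$ then satisfies $[\xi]\le\e_*$. By \eqref{contraction}, $\Phi$ maps this ball into itself and is a contraction on it. Its fixed point satisfies $\|D\xi\|_s\le\|\xa\|_*+\e_*\lesssim\lambda^\eta$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gamma}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Choose an integer $s\ge S+3$ and let $\xi$ be given by Proposition \ref{prop:fixed}. Then $\|\xi\|_s\le\lambda^{-1/2}$ is small. By \eqref{equiv} and Lemma \ref{lem:reduction}, the fields \eqref{ansatz} solve \eqref{steady} for some $P$ with zero average. By \eqref{chain} and \eqref{dioph},
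\[
\|U\|_s\lesssim\|D\xi\|_s\lesssim\lambda^\eta,\qquad \|B\|_{s-3}\lesssim\|\xi\|_{s-2}\lesssim\lambda^{-1}\|D\xi\|_s\lesssim\lambda^{\eta-1}.
\]
This proves \eqref{sharp}. The first equation of \eqref{steady} gives $\nabla P\in H^{S-1}$, so $P\in H^S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R:=\sup_{\omega\in\cO}|\omega|$. We first obtain the estimates on $\cO\cap\cK_\gamma$, with constants that do not depend on $\gamma$, and then let $\gamma\to0$.

\smallskip
\noindent\textsc{Estimates for fixed $\gamma$.} Let $\omega\in\cO\cap\cK_\gamma$ and take the solution of Theorem \ref{thm:gamma}. Since $0<\eta<\frac14$, for $\lambda$ large \eqref{sharp} gives $\|U\|_S\le\lambda^{3\eta}$ and $\|B\|_S\le\lambda^{-3\eta}$. We write the first equation of \eqref{steady} as
\begin{equation}\label{momentum}
DU+\nabla P=\lambda^{1+\eta}f+\cR,\qquad \cR:=\Delta U+(\bb+B)\cdot\nabla B-U\cdot\nabla U .
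\end{equation}
By \eqref{sharp}, $\|\cR\|_{S-1}\lesssim\lambda^{2\eta}$. Taking the divergence of \eqref{momentum}, and the $\bar k$-th Fourier coefficient of its curl, we find
\[
\|\lambda^{-1-\eta}P-\Delta^{-1}\dive f\|_S+\big|i(\omega\cdot\bar k)\lambda^{-\eta}\,\widehat{\curl U}(\bar k)-\widehat F(\bar k)\big|\lesssim\lambda^{\eta-1}.
\]
The right side tends to zero. Set
\[
c_U:=\frac{|\widehat F(\bar k)|}{2R|\bar k|^2}>0,\qquad c_P:=\|\Delta^{-1}\dive f\|_S .
\]
Then for $\lambda$ large
\[
|\widehat U(\bar k)|\ge c_U\lambda^\eta,\qquad \tfrac12c_P\lambda^{1+\eta}\le\|P\|_S\le(1+c_P)\lambda^{1+\eta}.
\]
In particular $\|U\|_S\ge2^{S/2}c_U\lambda^\eta$. If $B$ were zero, the second equation of \eqref{steady} would give $(\bb\cdot\bar k)\widehat U(\bar k)=0$, contradicting \eqref{assumption}. Hence $B\ne0$.

All the estimates of the theorem therefore hold with $C_2:=1+c_P$ and
\[
C_1:=2^{S/2}c_U\ \text{ if }\dive f=0,\qquad C_1:=\min\{2^{S/2}c_U,\tfrac12c_P\}\ \text{ if }\dive f\neq0 .
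\]
These constants do not depend on $\gamma$, and $C_1\to\infty$ as $S\to\infty$. If $\dive f\neq0$, the lower bound shows that $P\ne0$. If $\dive f=0$ and $f$ is not a shear force, then $P\neq0$ for $\lambda$ large by Proposition \ref{prop:pressure}-$(i)$. We denote by $\Lambda(\gamma)$ a threshold for $\lambda$ beyond which all of the above holds.

\smallskip
\noindent\textsc{Measure estimates.} For $\gamma\le1/R$, the set $\cO\setminus\cK_\gamma$ is covered by one strip of width $2\gamma/|\bb|$ and by strips of width $2\gamma|k|^{-3}$, one for each $k\in\Z^2\setminus\{0\}$. Hence
\[
\meas(\cO\setminus\cK_\gamma)\le4R\gamma\Big(|\bb|^{-1}+\sum_{k\neq0}|k|^{-3}\Big)\to0\qquad\text{as }\gamma\to0 .
\]
We define the Borel set
\[
\cO_\lambda:=\cO\cap\bigcup\big\{\cK_{1/n}:\ n\ge2,\ \Lambda(1/n)\le\lambda\big\}.
\]
The conclusions of the theorem hold for every $\omega\in\cO_\lambda$. For each $n$ we have $\cO\setminus\cO_\lambda\subset\cO\setminus\cK_{1/n}$ once $\lambda\ge\Lambda(1/n)$, so $\meas(\cO\setminus\cO_\lambda)\to0$. Finally we take $\lambda_0$ so large that $\cO_\lambda\neq\emptyset$ for $\lambda>\lambda_0$.
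\end{proof}

\section{The pressure for divergence-free forces}\label{sec:pressure}

In this section we prove Proposition \ref{prop:pressure}. Part $(ii)$ rests on the following uniqueness lemma, in which constants may also depend on $C_0$. We denote by $\mathbb P$ the Leray projector onto divergence-free fields.

\begin{lem}\label{lem:unique}
Let $C_0>0$. For $\lambda$ large, \eqref{steady} has at most one solution $U,B,P\in H^{12}_0$ with $\|U\|_{12}\le C_0\lambda^{3\eta}$ and $\|B\|_{12}\le C_0\lambda^{-3\eta}$.
\end{lem}

\begin{proof}
We show that any such solution has the form \eqref{ansatz}, where $\xi$ is a fixed point of $\Phi$ (with $s=6$) and $[\xi]\le\e_*$. The lemma then follows from \eqref{contraction}.

Write $U=\nabla^\perp\psi$ and $B=\nabla^\perp A$, with $\psi,A$ of zero average, and set $V:=\lambda\omega+U$, $b:=\bb+B$. The second equation of \eqref{steady} reads $\nabla^\perp(V\times b)=0$. Since $U\times B=\{\psi,A\}$ has zero average, $V\times b$ equals the constant $c:=\lambda\omega\times\bb$, and $|c|\ge\gamma\lambda$. Define
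\[
Y:=\id+\theta,\qquad \theta:=c^{-1}(\psi\,\bb-A\,\lambda\omega),\qquad \|\theta\|_{12}\lesssim\lambda^{3\eta-1}+\lambda^{-3\eta}.
\]
For any vector $v$ we have $v\cdot\nabla\psi=U\times v$, $v\cdot\nabla A=B\times v$ and $cv=(v\times\bb)\lambda\omega+(\lambda\omega\times v)\bb$. Therefore
\[
c\,(v\cdot\nabla)Y=(v\times b)\,\lambda\omega+(V\times v)\,\bb .
\]
Thus $\nabla Y$ sends $V$ to $\lambda\omega$ and $b$ to $\bb$. As $V\times b=\lambda\omega\times\bb\ne0$, this forces $\det\nabla Y=1$. By Lemma \ref{lem:comp}-$(ii)$ with $s=12$, the map $Y$ is invertible for $\lambda$ large. Its inverse $X=\id+\xi$ satisfies \eqref{ansatz}, with $\xi=-\theta\circ Y^{-1}\in H^{12}_0$ and $\|D\xi\|_8\lesssim\|U\|_8$.

By \eqref{momentum}, $DU=\mathbb P(\lambda^{1+\eta}f+\cR)$, and here $\|\cR\|_{10}\lesssim\lambda^{6\eta}$. Hence \eqref{dioph} gives $\|U\|_8\lesssim\lambda^\eta+\lambda^{6\eta-1}$. Using \eqref{dioph} again, for $s=6$ we obtain
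\[
[\xi]\lesssim\lambda^{-1/2}\|D\xi\|_8\lesssim\lambda^{\eta-\frac12}+\lambda^{6\eta-\frac32},
\]
which is at most $\e_*$ for $\lambda$ large. Finally $\xi=\Phi(\xi)$, by Lemma \ref{lem:reduction} and \eqref{equiv}.
\end{proof}

Part $(i)$ uses the cylinder theorem of Hartman and Nirenberg \cite{HN}, in the following form: \emph{if $\phi\in C^\infty(\R^2)$ and $\det\nabla^2\phi\equiv0$, then the graph of $\phi$ is a cylinder, that is, $e\cdot\nabla\phi$ is constant for some $e\in\R^2\setminus\{0\}$.}

\begin{proof}[Proof of Proposition \ref{prop:pressure}]
Since $\dive f=0$, the divergence of \eqref{momentum} is
\begin{equation}\label{pressure}
\Delta P=2\det\nabla U-2\det\nabla B .
\end{equation}

\noindent\textsc{Proof of $(i)$.} The field $u_\omega:=(\omega\cdot\nabla)^{-1}f$ is smooth and has zero average and zero divergence, so $u_\omega=\nabla^\perp\phi$ and $\det\nabla u_\omega=\det\nabla^2\phi$. If this function vanished identically, the cylinder theorem would give $e\cdot\nabla u_\omega=0$ for some $e\neq0$. Then $e\cdot\nabla f=0$, and $f$ would be a shear force. By dominated convergence in the Fourier series, $\omega\mapsto u_\omega$ is continuous from the compact set $\cK_\gamma$ to $C^1$. Hence $\|\det\nabla u_\omega\|_{L^\infty}$ has a positive lower bound on $\cK_\gamma$.

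By \eqref{momentum}, $D(U-\lambda^\eta u_\omega)=\mathbb P\cR$, and $\|\cR\|_{S-1}\lesssim\lambda^{2\eta}$ by \eqref{sharp}. So \eqref{dioph} gives $\|\lambda^{-\eta}U-u_\omega\|_{S-3}\lesssim\lambda^{\eta-1}$. By \eqref{pressure} and \eqref{sharp}, $\lambda^{-2\eta}\Delta P\to2\det\nabla u_\omega$ in $L^\infty$, uniformly for $\omega\in\cK_\gamma$. Thus $P\ne0$ for $\lambda$ large.

\smallskip
\noindent\textsc{Proof of $(ii)$.} Let $e\cdot\nabla f=0$ with $e\neq0$. Translating a solution along $e$ gives a solution with the same norms. By Lemma \ref{lem:unique}, $e\cdot\nabla U=e\cdot\nabla B=0$. Both determinants in \eqref{pressure} then vanish, and so $P=0$.
\end{proof}

\end{document}
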